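# Counting Gap Solitons in Nonlinear Periodic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the range of the composition relation between fundamental gap solitons (FGSs) and nonlinear Bloch waves in a cosine lattice of depth $\nu$. For focusing nonlinearity, infinitely many families of FGSs were predicted in each gap. We prove that their number is finite at every propagation constant, and that in a deep lattice it is asymptotic to $C\sqrt\nu$ with an explicit $C$. Up to this bound, single-well states can be composed in any order. The same holds for the $n$ defocusing families of the $n$th gap, at all energies below the barrier top. We also prove that every family but one has a cutoff, at every depth, and we find its position to exponential order. For fixed indices its distance from the band edge is $\exp[-(16/3+o(1))\sqrt\nu]$, which on this scale is the two-thirds power of the band width.

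## I. Introduction

Light in a waveguide array and a condensate in an optical lattice are both modelled by the nonlinear Schrödinger equation with a periodic potential [1]. Two kinds of stationary states organize these systems. Nonlinear Bloch waves (NBWs) fill the whole lattice. Gap solitons are localized, and they exist throughout every finite band gap [2]. The simplest of them, the fundamental gap solitons (FGSs), occupy a single well.

Zhang and Wu [3] and Zhang, Liang and Wu [4] proposed a composition relation: an NBW at the center or edge of the Brillouin zone is a chain of FGSs. They inferred that the $n$th gap carries $n$ families of FGSs for defocusing nonlinearity and infinitely many for focusing nonlinearity, and they tested the lowest cases numerically. They also saw that most families turn back before reaching a band edge, and called this chemical reflection.

Later work has covered parts of this picture. Alfimov and Avramenko [5] coded the bounded defocusing states by sequences, under hypotheses that are checked numerically; see also [6]. Rigorous tight-binding reductions [7] describe states attached to one band. Turning points near band edges have been studied numerically and by formal asymptotics [8]. The closest rigorous work in the focusing case is that of Felmer, Martínez and Tanaka [9]. For a positive potential, which corresponds to the semi-infinite gap, they described highly oscillatory solutions by adiabatic profiles and constructed them on bounded intervals by degree theory. They also built chaotic solutions of this kind for a periodic Allen–Cahn equation [10]. The profiles used below, and the idea of gluing by degree, are theirs.

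In this paper we find how many families there are and where each one ends. The focusing prediction turns out to be false: there are NBWs with arbitrarily many nodes per cell, but only finitely many node counts occur for FGSs. Finiteness follows quickly from a classical twist theorem [11]. Our main results are the sharp count, the composition relation up to that count, and the cutoff law. They cover finite gaps whose index may grow with the depth, and propagation constants exponentially close to a band.

Section II fixes the model. Section III states the results and proves those valid at every depth. Section IV studies half a cell, and Sec. V composes the cells. Sections VI and VII prove the upper bound and the cutoff law, and Sec. VIII concludes.

## II. Model equation

We study real solutions of
$$-\tfrac12\phi''+\nu\cos x\,\phi+\sigma\phi^3=\mu\phi,\qquad \nu>0, \tag{1}$$
where $\sigma=1$ is defocusing and $\sigma=-1$ is focusing. With $h=(2\nu)^{-1/2}$, $\phi=\sqrt\nu\,u$ and $E=\mu/\nu$, this becomes
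$$h^2u''=qu+\sigma u^3,\qquad q=\cos x-E. \tag{2}$$
The barrier tops are $x_j=2\pi j$ and the cells are $C_j=(x_j,x_{j+1})$. A gap soliton is a nonzero solution tending to zero at $\pm\infty$, with $E$ in a gap. We write
$$\mathbf u=(u,p)=(u,hu')=|\mathbf u|(\sin\theta,\cos\theta),\qquad R(u,p)=(u,-p).$$

For $\sigma=1$, $|u|$ is convex where $u^2>1+E$, so bounded solutions obey $u^2\le(1+E)_+$. For $\sigma=-1$, the quantity $G=[2p^2+(u^2-q)^2]^{1/2}$ satisfies $|G'|\le1$, so solutions are global. For large $G$, rescaling reduces (2) to $h^2u''=-u^3$. Hence the number of zeros in a cell tends to infinity with the size of the Cauchy data.

All gaps of the Mathieu equation are open. The $n$th gap is $(E_-,E_+)$, where $E_-$ is the $n$th Dirichlet eigenvalue and $E_+$ the $(n+1)$th Neumann eigenvalue on $C_0$ [13]. For $n=0$, $E_-=-\infty$. Define the *resonant* edge and family by
$$(E_*,m_*)=(E_-,n)\ \text{ if }\sigma=1,\qquad (E_*,m_*)=(E_+,n+1)\ \text{ if }\sigma=-1,$$
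and put $\delta=|E-E_*|$. For $\sigma=1$ we take $n\ge1$.

Let $\vartheta(\beta;W)$ be the angle at $x=\pi$ of the solution of
$$h^2v''=(q+W)v \tag{3}$$
with angle $\beta$ at $x=0$, and let $\vartheta(\beta)=\vartheta(\beta;0)$. By Sturm comparison, $\vartheta$ increases strictly with $\beta$ and $E$ and decreases strictly with $W$. Since $\vartheta(0)=n\pi/2$ at $E_-$ and $\vartheta(\pi/2)=(n+1)\pi/2$ at $E_+$, inside the gap we have
$$n\pi/2<\vartheta(\beta)<(n+1)\pi/2\qquad(0\le\beta\le\pi/2). \tag{4}$$

We read each cell inward from both ends, reflecting its right half onto $[0,\pi]$. A solution of (2) solves (3) with $W=\sigma u^2$. If its angles at the two ends are $\beta_L$ and $k\pi-\beta_R$, then
$$\vartheta(\beta_L;W_L)+\vartheta(\beta_R;W_R)=k\pi. \tag{5}$$
If (4) holds with both $W_L$ and $W_R$ in place of $0$, comparison of angles at the center gives
$$\theta(x_j)\in[0,\pi/2]\ \Longrightarrow\ \theta(x_{j+1})\in(n\pi,\,n\pi+\pi/2), \tag{6}$$
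and likewise from right to left. In particular, the linear Floquet solution $\psi$ decaying to the right has $n$ zeros per cell, and $\psi\psi'<0$ at every barrier top.

**Definition.** An *FGS of the $m$th family* is a gap soliton with $m-1$ zeros in $C_0$ whose tails have the nodal pattern of the linear tails. That is, every other cell contains $n$ zeros, and at every barrier top $|u|$ has a strictly negative derivative in the direction away from $C_0$.

Equivalently, after shifting $\theta$ by a multiple of $\pi$,
$$\theta(x_j)\in\begin{cases}jn\pi+(0,\pi/2),&j\le0,\\ (j-1)n\pi+m\pi-(0,\pi/2),&j\ge1.\end{cases} \tag{7}$$
The FGSs constructed below are also exponentially concentrated in $C_0$. Theorem 1 shows that the definition is preserved along branches when $m\ne m_*$.

## III. Composition relation and the number of families

### A. Statements

**Theorem 1 (any depth).** *Fix $\nu$ and $n$.*

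*(a) For $\sigma=1$ only the families $m\le n$ can occur. For $\sigma=-1$ only families $m>n$ can occur, and only finitely many at each $E$.*

*(b) Let $m\ne m_*$. The pairs $(E,u)$, with $u$ an FGS of the $m$th family, form an open and closed subset of the set of all gap solitons of the $n$th gap, in the topology of $\mathbb R\times L^\infty$. The infimum $\delta_m$ of $\delta$ over this subset is positive.*

Thus no continuous branch through such an FGS can pass the cutoff $\delta_m$, however often it turns.

For the deep lattice, let $h\to0$ along a sequence, with $E=E(h)$ in the gap $n=n(h)$, and
$$E\to E_0<1,\qquad -h\ln\delta\to\gamma\in[0,\infty].$$
Put
$$q_0=\cos x-E_0,\quad b=\arccos\max(E_0,-1),\quad s(x)=\int_0^x\sqrt{(q_0)_+},\quad S=s(b).$$

For positive quantities, $f\lesssim g$ means $f\le e^{o(1)/h}g$, and $f\approx g$ means that this holds both ways. We write $f\ll g$ if $f\le e^{-c/h}g$ for some $c>0$. All parameters and solutions may depend on $h$, so the estimates are uniform in them. We pass to subsequences freely; along a suitable one, either $f\ll g$ or $f\gtrsim g$.

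Freezing $q$ in the focusing equation gives an oscillator with energy $H=p^2/2-qu^2/2+u^4/4$. For $H\ge0$ let $I(H,q)$ be the area of the region with energy at most $H$, so that $I(0,q)=\frac83q_+^{3/2}$. Its frequency $\omega(H,q)$ is given by
$$\frac{2\pi}{\omega}=4\int_0^{\pi/2}\frac{d\varphi}{\sqrt{\frac12A^2(1+\sin^2\varphi)-q}},\qquad A^2=q+\sqrt{q^2+4H}. \tag{8}$$
For $H\le0$ set $\omega=\sqrt{q_-}$, where $q_-=\max(-q,0)$. Then $\omega$ is continuous, and $\partial_H\omega>0$ for $H>0$.

For $y\in[0,b]$ define a profile $H_y\ge0$ on $[0,\pi]$ by
$$H_y(x)=0\quad(x\le y),\qquad I\big(H_y(x),q_0(x)\big)=\tfrac83\,q_0(y)_+^{3/2}\quad(x\ge y), \tag{9}$$
and let
$$\mathcal M(y)=\frac2\pi\int_0^\pi\omega\big(H_y(x),q_0(x)\big)\,dx. \tag{10}$$
The function $\mathcal M$ is continuous and strictly decreasing. Since $H_b=0$, Weyl's law gives $hn\to\mathcal M(b)$. Finally, define $y_\gamma\in[0,b]$ by
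$$s(y_\gamma)=\min\{S,\ \max(0,\tfrac32\gamma-S)\}. \tag{11}$$

For $\sigma=1$ take the alphabet $\{0,\pm1,\dots,\pm n\}$. For $\sigma=-1$ take $\{0,\pm(n+1),\dots,\pm M\}$, where $M=M(h)$ is any integer with $\limsup hM<\mathcal M(y_\gamma)$. The *core* of a cell is the open interval left after deleting, at each end, the maximal interval on which $|u|$ decreases inward.

**Theorem 2 (composition).** *Let $\gamma<\frac43S$. For small $h$, every word $(m_j)_{j\in\mathbb Z}$ in this alphabet is realized by a bounded solution with the following properties, uniformly in the word and in $j$.*

*(i) $|\mathbf u(x_j)|\ll1$.*

*(ii) If $m_j=0$, then $|\mathbf u|\ll1$ on $C_j$, and $|\mathbf u|\ll\sqrt\delta$ at its center.*

*(iii) If $m_j\ne0$, then $|\mathbf u|\gtrsim\sqrt\delta$ at the center of $C_j$. The core contains exactly $|m_j|-1$ zeros, and on it $u$ starts with the sign of $m_j$.*

*(iv) If $\sigma=-1$, $m_j\neq0$ and $h|m_j|\to\mathcal M(y)$, the energy tends to $H_y$ on both halves of $C_j$, whatever the other letters are.*

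*Periodic and antiperiodic words are realized by periodic and antiperiodic solutions. Words with finitely many nonzero letters, not all zero, are realized by gap solitons. If $m_0=m>0$ is the only nonzero letter, the solution is an FGS of the $m$th family, and $\sup_{\mathbb R\setminus C_0}|\mathbf u|\ll|\mathbf u(\pi)|$.*

Constant words give NBWs at the zone center, and alternating words give NBWs at the zone edge. Their finite truncations give the gap waves of [14].

**Theorem 3 (sharpness).**

*(a) For $\sigma=-1$, no gap soliton, fundamental or not, has more than $(\mathcal M(0)+o(1))/h$ zeros in any cell.*

*(b) For $\sigma=-1$, every FGS has $hm\le\mathcal M(y_\gamma)+o(1)$.*

*(c) For either sign, if $\gamma>\frac43S$ and $h$ is small, no family other than $m_*$ occurs.*

Together, the theorems give two laws.

(1) *The number $\mathcal F$ of focusing families satisfies*
$$\frac{\mathcal F}{\sqrt\nu}\longrightarrow\sqrt2\,\big[\mathcal M(y_\gamma)-\mathcal M(b)\big]. \tag{12}$$
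*The number of defocusing families is $n$ if $\gamma<\frac43S$, and at most one if $\gamma>\frac43S$.*

Unless $E$ is exponentially close to the resonant edge, $y_\gamma=0$. The focusing families then disappear successively as $\gamma$ runs from $\frac23S$ to $\frac43S$, those with most nodes first.

(2) *Let $E_*\to E_0<1$. For a focusing family $m>n+1$ with $hm\to\mathcal M(y)$ and $0<y\le b$,*
$$-h\ln\delta_m\longrightarrow\tfrac23\,[S+s(y)]. \tag{13}$$
*For every defocusing family $m<n$ the limit is $\frac43S$.*

For fixed $n$ and $m$ we have $E_0=-1$, $y=b=\pi$ and $S/h=4\sqrt\nu$. The cutoff in $\mu$ therefore lies at distance $\exp[-(\frac{16}3+o(1))\sqrt\nu]$ from the edge, while the band width is $\exp[-(8+o(1))\sqrt\nu]$.

Focusing NBWs exist for every $m>n$ at every depth. Indeed, shoot from $u'(0)=0$. By (4) and superlinearity, $\theta(\pi)$ passes through $m\pi/2$ as $u(0)$ increases, and reflection then gives an NBW. The inference in [4] fails because these waves have no FGS counterpart for large $m$.

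### B. Verification at arbitrary depth

*Proof of Theorem 1(a).* Apply (4) and (5) in $C_0$, with $k=m$. Monotonicity in $W$ gives $m<n+1$ for $\sigma=1$ and $m>n$ for $\sigma=-1$.

Dieckerhoff and Zehnder [11] proved the following for $\ddot z+z^3+\sum_{i\le2}p_i(t)z^i=0$ with smooth coefficients of a common period: the period map has invariant Jordan curves enclosing arbitrarily large discs. A constant rescaling puts the focusing equation in this form. Fix one such curve around the origin. The orbit of a gap soliton tends to the origin, so it stays inside the curve. All gap solitons thus share one bound on $|\mathbf u|$, and Sturm comparison bounds their number of zeros per cell. ∎

*Proof of Theorem 1(b).* By (a), we may assume $m\notin\{n,n+1\}$.

Finitely many of the conditions (7) are open. The remaining ones hold for all nearby solitons, because their far tails lie on the local stable and unstable manifolds of the origin, which are tangent to the Floquet directions. So the set is open.

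A gap soliton in its closure satisfies (7) with closed intervals. Suppose that an endpoint is attained at $x_j$; by symmetry take $j\ge1$. Then $u$ is even or odd about $x_j$, so
$$\theta(x_{j+k})+\theta(x_{j-k})=2\theta(x_j).$$
For $k\ge j$ the left side is within $\pi/2$ of $[(2j-1)n+m]\pi$. The right side is $[2(j-1)n+2m-\epsilon]\pi$ with $\epsilon\in\{0,1\}$. Hence $m=n+\epsilon$, which is excluded. So the set is closed.

Now suppose that a sequence in the set has $E\to E_*$. By the bounds in Sec. II, a subsequence converges locally in $C^1$ to a solution $u$ at $E_*$. If $u=0$, the limits of (4) and (5) give $n\le m\le n+1$, which is again excluded.

If $u\ne0$, let $\beta_j\in[0,\pi/2]$ be its angle at $x_j$, $j\ge1$, read leftward. Let $P(\beta)$ be the linear angle after one cell, minus $n\pi$. By the limit of (6), $P$ maps $[0,\pi/2]$ into itself. The monodromy at the edge of an open gap is a nontrivial Jordan block, so $P$ has only one fixed point there.

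For $\sigma=-1$ this point is $\pi/2$, and $P(\beta)>\beta$ on $[0,\pi/2)$. Strict comparison gives $\beta_j>P(\beta_{j+1})\ge\beta_{j+1}$. Thus $\beta_j$ decreases to some $\beta_\infty<\pi/2$ with $P(\beta_\infty)\le\beta_\infty$, a contradiction. For $\sigma=1$ the fixed point is $0$ and the inequalities are reversed. ∎

## IV. Solutions in half a cell

In this section $0\le x\le\pi$.

### A. Linear estimates

**Lemma 1.**

*(a) The propagator of (3) with $W=0$, from $x'$ to $x$, has norm $\lesssim e^{|s(x)-s(x')|/h}$. If $\sup|W|\ll1$ between these points, the propagator changes by $\lesssim\sup|W|\,e^{|s(x)-s(x')|/h}$.*

*(b) If $\sup_{[0,x]}|W|\ll1$ and $v(0),v'(0)\ge0$, then $|\mathbf v(x)|\approx|\mathbf v(0)|e^{s(x)/h}$.*

*(c) For $W=0$ there is a solution $f$ with $f(0)=1$ and $|\mathbf f(x)|\approx e^{-s(x)/h}$. On each $[0,b']$ with $b'<b$, the ratio $-hf'/f$ lies between positive constants.*

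*Proof.* For $W=0$, the function $K=(|q|+h^{2/3})v^2+(hv')^2$ satisfies
$$|K'|\le(2h^{-1}\sqrt{q_+}+2h^{-2/3})K.$$
This proves the first claim in (a). Duhamel's formula and Gronwall's inequality give the second.

For (b) it is enough to take $W=0$. On $[0,b']$ the signs of $v$ and $v'$ persist, and $v(h)\ge c|\mathbf v(0)|$. On a subinterval of length $\ell$, $v$ grows by a factor of at least $\cosh(\ell\min\sqrt q/h)$. Fine partitions give the lower bound on $[0,b']$. Part (a) gives the upper bound, and it extends the lower bound to $[0,\pi]$ as $b'\to b$.

For (c), impose $f'=0$ at the right end of $\{q>0\}\cap[0,\pi]$ and repeat the argument leftward. The Riccati equation for $hf'/f$ gives the last claim. ∎

**Lemma 2.** *Put $\delta_1=\delta+e^{-2S/h}$.*

*(a) For $\beta\in[0,\pi/2]$, we have $\delta\lesssim|\vartheta(\beta)-m_*\pi/2|\lesssim\delta_1$.*

*(b) If also $\sup|W|\ll1$, then $|\vartheta(\beta;W)-\vartheta(\beta)|\lesssim\sup_x|W(x)|e^{2(s(x)-S)/h}$.*

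*(c) Let $v$ solve (3) with any initial angle $\beta$, and suppose that $v^2/4\le\sigma W\le C$. Then $\sigma[\vartheta(\beta)-\vartheta(\beta;W)]\ge c|\mathbf v(\pi)|^2$.*

*Proof.* If $v_t$ solves (3) with potential $tW$ and initial angle $\beta$, the Wronskian identity gives
$$\frac{d}{dt}\vartheta(\beta;tW)=-\frac{1}{h|\mathbf v_t(\pi)|^2}\int_0^\pi Wv_t^2\,dx. \tag{14}$$
With Lemma 1 this proves (b).

For (c), restrict $W$ to $[\pi-h,\pi]$; this can only reduce the shift. On that interval,
$$h^{-1}\int v^2v_t^2\,dx\ge c\,|\mathbf v(\pi)|^2|\mathbf v_t(\pi)|^2.$$
This follows by compactness after rescaling to unit length, because the coefficients are bounded and nonzero solutions have isolated zeros.

Taking $W$ constant in (14) gives $\partial_E\vartheta\approx1$, locally uniformly in $E<1$. Also $E_*\to\max(E_0,-1)<1$ by Weyl's law. Hence the one of $\vartheta(0),\vartheta(\pi/2)$ nearer to $m_*\pi/2$ is at distance $\approx\delta$ from it. Their difference is below $\pi/2$ by (4). Its sine is $\approx e^{-2S/h}$, by constancy of the Wronskian and Lemma 1(b). This proves (a). ∎

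### B. Weak nonlinearity

Here and in Sec. V assume $\gamma<\frac43S$. For $\sigma=1$ we replace $u^3$ by $u\min(u^2,2)$. This makes all solutions global and does not change the bounded ones, which still obey $u^2\le1+E<2$.

Fix $y_r\in(y_\gamma,b)$, with $\mathcal M(y_r)>\limsup hM$ if $\sigma=-1$. Put $r=e^{-s(y_r)/h}$ and $J=re^{-S/h}$. By (11), $J\ll\delta^{3/2}$. We can therefore choose $a_0$ with
$$J\ll a_0^3,\qquad a_0\ll\sqrt\delta,\qquad\text{and we set } r_0=a_0e^{-S/h}\ll r. \tag{15}$$

For $|\eta|\le r$, let $U_\eta$ solve the nonlinear equation with $\mathbf U_\eta(\pi)=\eta\mathbf f(\pi)$. Lemma 1 and continuation from $x=\pi$ give $|\mathbf U_\eta-\eta\mathbf f|\lesssim|\eta|^3e^{-s/h}$. In particular, for $\eta\neq0$, $U_\eta$ has the sign of $\eta$ and $U_\eta U_\eta'<0$ on each $[0,b']$.

For $|\xi|,|\eta|\le r$, let $u=u_{\xi,\eta}$ be the solution with
$$\mathbf u(0)=\mathbf U_\eta(0)+R\,\mathbf U_\xi(0). \tag{16}$$
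Reflection about $x=0$ exchanges $\xi$ and $\eta$. The map $T(\xi,\eta)=\mathbf u(\pi)$ is continuous and odd. Write $\rho=|T|$ and $a=|\xi|e^{S/h}$.

For $\xi>0$ the vector (16) avoids the quadrant $\{u\le0,\ p\le0\}$. We choose its angle in $(-\pi/2,\pi)$, which defines a continuous final angle $\Theta(\xi,\eta)$.

The difference $v=u-U_\eta$ solves (3) with $\sigma W\ge0$. For $\xi>0$ its initial data lie in the open first quadrant and have size $\approx\xi$. Wherever the truncation is inactive,
$$\sigma W=u^2+uU_\eta+U_\eta^2\ge v^2/4.$$

**Lemma 3.**

*(a) If $a\ll1$ or $\rho\ll1$, then $|\mathbf v(\pi)|\approx a$, $|T-\mathbf v(\pi)|\lesssim J$, and*
$$|\mathbf u(x)|\lesssim a\,e^{(s(x)-S)/h}+|\eta|e^{-s(x)/h}. \tag{17}$$

*(b) If $\xi>0$ and $a_0\lesssim a\ll\sqrt\delta$, then $\rho\approx a$ and $n\pi/2<\Theta<(n+1)\pi/2$.*

*Proof.* Lemma 1(b) applies to $v$ as long as $|u|\ll1$. If $a\ll1$, continuation therefore proves (a).

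If $\rho\ll1$, use the energy $H$, defined for either nonlinearity. It satisfies $H'=\frac12u^2\sin x\ge0$ and is exponentially small at both ends. Hence $\sup|H|\ll1$ and $\int u^2\sin x\,dx\ll1$. In particular $|hu'|\le C$ wherever $|u|\le1$.

Let $\epsilon=\min(1,\sup|u|)$. Either $\epsilon\le2|u(0)|$, or $|u|\ge\epsilon/2$ on an interval of length $ch\epsilon$, in which case the integral is at least $ch^2\epsilon^4$. In both cases $\epsilon\ll1$, and (a) follows as before.

For (b), Lemma 2(b,c) shows that $W$ moves the final angle of $v$ toward $m_*\pi/2$ by an amount $\tau$ with
$$a^2\lesssim\tau\lesssim a^2+J^2\ll\delta.$$
By (4) and Lemma 2(a), this angle lies in the stated interval, at distance $\gtrsim a^2$ from both ends. The angle between $T$ and $\mathbf v(\pi)$ is $\lesssim J/a\ll a^2$. The lifts agree at $\eta=0$, where $u=v$, and hence for all $\eta$ by continuity. ∎

### C. Strong focusing nonlinearity

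Let $\sigma=-1$ and let $|\mathbf u(0)|$ be bounded. Then $|\mathbf u|$ and $H'$ are bounded on $[0,\pi]$, so along a subsequence $H\to\bar H$ uniformly. The next lemma is of the type proved in [9]. We include a proof because $q$ may change sign and we need the point at which the profile begins. Parts (a) and (b) hold for every $\gamma$.

**Lemma 4.**

*(a) $h[\theta(\pi)-\theta(0)]\to\int_0^\pi\omega(\bar H,q_0)\,dx$.*

*(b) If $\bar H(0)=0$, then $\bar H=H_y$ for some $y\in[0,b]$. If also $|\mathbf u(0)|\lesssim e^{-s(y_1)/h}$ with $y_1\in[0,b]$, then $y\ge y_1$.*

*(c) If $u=u_{r,\eta}$ with $|\eta|\le r$, then $y\le y_r$.*

*Proof.* (a) The equations for $(|\mathbf u|,\theta)$ are smooth, also at $|\mathbf u|=0$. On a window of fixed length $L$ in the variable $x/h$, the solution is uniformly approximated by a solution with frozen $q$. For the latter, the increase of $\theta$ differs from $\omega L$ by at most $2\pi$. Indeed, orbits with $H>0$ have two zeros per period, nonzero orbits with $H\le0$ have none, and at zero amplitude the equation is linear. Sum over the windows, use the continuity of $\omega$, and let $L\to\infty$.

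(b) The limit $\bar H$ is nondecreasing. Where it is positive, averaging over the frozen periodic orbit gives $\bar H'=-\frac12q_0'\langle u^2\rangle$. Since
$$\partial_HI=2\pi/\omega,\qquad \partial_qI=\pi\langle u^2\rangle/\omega,$$
the action $I(\bar H,q_0)$ is constant there. If $\bar H\equiv0$, take $y=b$. Otherwise let $y$ be the last zero of $\bar H$. The constant equals $I(0,q_0(y))$ and is positive, so $y<b$ and $\bar H=H_y$.

Under the extra hypothesis, Lemma 1 gives $|\mathbf u|\ll1$ on compact subsets of $[0,y_1)$. Hence $y\ge y_1$.

(c) Suppose that $\bar H=0$ on $[0,y_r+2\epsilon]$, where $y_r+2\epsilon<b$. On $[y_r/2,y_r+2\epsilon]$ both $q$ and $\sin x$ are bounded below by a positive constant. Call a point *high* if $u^2\ge q/2$. By Lemma 1, $|u|\ll1$ on compact subsets of $[0,y_r)$, so there is no high point before $y_r/2$.

There is a high point before $y_r+\epsilon$. Otherwise $q+W\ge q/3$ up to that point, so $v$ is increasing. Lemma 1(b), applied just before $y_r$, then gives $v(y_r)\gtrsim1$. Further growth at rate $c/h$ would contradict the boundedness of $u$.

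Since $|hu'|\le C$, each high point raises $H$ by at least $ch$ within a distance $h$. Because $|H(0)|\ll1$, we have $H\ge ch$ from then on.

Consider an interval without high points on which $H\ge\lambda$, where $0<\lambda<1/2$. There $p^2\ge2\lambda$, and $w=u^2+\lambda$ satisfies
$$h^2w''=2p^2+2u^2(q-u^2)\ge cw,\qquad \lambda\le w\le C.$$
The interval therefore has length at most $Ch\ln(1/\lambda)$.

It follows that $H$ doubles from any level $\lambda\ge ch$ within a distance $C\lambda\ln(1/\lambda)$. Summing over dyadic levels, $H$ reaches a fixed small $\lambda_0>0$ within a distance $C\lambda_0\ln(1/\lambda_0)<\epsilon/2$. This contradicts $\bar H=0$. ∎

## V. Fundamental gap solitons as building blocks

We now prove Theorem 2. At each barrier top $x_j$ prescribe the data (16), with parameters $(\xi_j,\eta_j)\in[-r,r]^2$. They belong to one solution exactly when
$$T(\xi_j,\eta_j)=R\,T(\eta_{j+1},\xi_{j+1})\qquad\text{for all }j. \tag{18}$$
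We regard $(\xi_j,\eta_{j+1})$ as the unknowns of cell $j$, and $(\eta_j,\xi_{j+1})$ as its couplings to the neighbors.

For each letter we give a square of unknowns and a planar map whose zeros solve (18). The map will have no boundary zero for any couplings in $[-r,r]^2$, and nonzero degree when the couplings vanish. Subscripts $L$ and $R$ refer to the two halves of the cell.

### A. Empty cells

For the letter $0$, take the square $[-r_0,r_0]^2$ and the difference of the two sides of (18).

At a boundary zero, one half has $a=a_0$, so $\rho\approx a_0$. By Lemma 3(a), the other half also has $a\approx a_0$. Up to the signs of the two solutions, Lemma 3(b) then gives
$$n\pi<\Theta_L+\Theta_R<(n+1)\pi.$$
But (18) requires this sum to be a multiple of $\pi$. So there is no boundary zero. At zero coupling the map is odd, and its degree is odd by Borsuk's theorem.

### B. Occupied cells

For the letter $\pm m$, write
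$$(\xi_j,\eta_{j+1})=\pm\big(\xi_L,(-1)^{m-1}\xi_R\big),\qquad \xi_L,\xi_R\in[r_0,r].$$
Remove these signs using the oddness of $T$, and put
$$F=(F_1,F_2)=(\rho_L-\rho_R,\ \Theta_L+\Theta_R-m\pi). \tag{19}$$
Then $F=0$ implies (18). We claim that, whenever $F_2=0$,
$$\xi_L=r_0\ \Rightarrow\ \rho_L<\rho_R,\qquad \xi_L=r\ \Rightarrow\ \rho_L>\rho_R, \tag{20}$$
and likewise with $L$ and $R$ exchanged. Note that $F_2=0$ puts the two final vectors on one ray, up to sign and the reflection $R$.

If $\xi_L=r_0$ and $\rho_R\le\rho_L$, Lemma 3 puts both angles in $(n\pi/2,(n+1)\pi/2)$. This contradicts $F_2=0$ and proves the first implication.

Let $\xi_L=r$ and $\sigma=-1$. By Lemma 4 the two halves have limiting profiles with parameters $y_L\le y_r$ and $y_R$, and
$$\mathcal M(y_L)+\mathcal M(y_R)=2\lim hm<2\mathcal M(y_r). \tag{21}$$
Thus $y_R>y_L$, and $H_{y_L}(\pi)>H_{y_R}(\pi)\ge0$. Along a ray the energy has the form $c_1\rho^2+c_2\rho^4$ with $c_2\ge0$, so it increases once it is positive. Hence $\rho_L>\rho_R$.

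Let $\xi_L=r$ and $\sigma=1$. Since $W\ge0$, both $v$ and $hv'$ are exponentially large at any fixed point of $(y_r,b)$. There $u>\sqrt2$ and $u'>0$, and convexity preserves these inequalities up to $\pi$. Hence $0<\Theta_L<\pi/2$, with the lift fixed by continuity from $\eta=0$.

If $F_2=0$ and $\rho_R\ge\rho_L$, the other half has $|u|>\sqrt2$ and $uu'<0$ at $\pi$. Convexity then forces $|u(0)|>\sqrt2$, which is false. This completes the proof of (20).

The same estimates show that $\sigma F_2>0$ at the corner $(r_0,r_0)$ and $\sigma F_2<0$ at $(r,r)$. These corners split the boundary into two arcs. By (20), on one arc $F$ avoids the ray $\{F_2=0,\ F_1\le0\}$, and on the other it avoids $\{F_2=0,\ F_1\ge0\}$. Therefore $F$ has no boundary zero, and its degree is $\pm1$.

### C. Bloch waves and arbitrary words

For a word of period $N$, impose $(\xi_N,\eta_N)=(\xi_0,\eta_0)$. For an antiperiodic word insert a minus sign. Multiply all couplings by $t\in[0,1]$, as in the method of covering relations [15].

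No zero occurs on the boundary of the product of the $N$ squares. At $t=0$ the degree is a product of nonzero integers. So (18) has a solution at $t=1$. The smallness required of $h$ does not depend on $N$ or on the word.

A general word is a pointwise limit of periodic words. Compactness of the squares and a diagonal argument give a solution for it. All these solutions are bounded, so they solve the untruncated equation.

Properties (i) and (ii) follow from (15)–(17). If an occupied cell had $\rho\ll\sqrt\delta$, Lemma 3 would contradict $F_2=0$. This proves the amplitude bound in (iii). For (iv), equality of the energies at the center gives $y_L=y_R$, and the equality in (21) identifies this value.

To count zeros, choose $b'<b$ with $r_0e^{s(b')/h}\gg re^{-s(b')/h}$, which is possible since $a_0\gg J$. Consider a half of an occupied cell, with $\xi>0$. While $|u|$ decreases from $x=0$ and $x\le b'$, we have $|u|\ll1$. Lemma 1 and the Riccati equation then give $v,hv'\gtrsim r_0e^{s(x)/h}$, while $U_\eta U_\eta'\le0$.

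So $\mathbf u$ keeps avoiding $\{u\le0,\ p\le0\}$, and it would lie in the open first quadrant at $b'$. The decrease therefore ends before $b'$, with an angle in $[0,\pi/2]$. Since $\Theta_L+\Theta_R=m\pi$, the core has $m-1$ zeros and starts with the stated sign.

### D. Gap solitons

Suppose that only finitely many letters are nonzero. Far away, all unknowns and couplings are at most $r_0$ in size. By (17), $u^2\lesssim a_0^2\ll\delta$ for $|x|>X$, with $X$ large. Put
$$\mathcal L=-h^2\partial_x^2+q+\sigma u^2\mathbf 1_{|x|>X}.$$
The last term is the constant $\sigma\delta/4$ plus a term of norm at most $\delta/4$. It thus removes at most $\delta/2$ from the resonant end of the gap and nothing from the other end. So $\mathcal L$ is invertible on $L^2$.

Since $\mathcal Lu$ has compact support, $u-\mathcal L^{-1}(\mathcal Lu)$ is a bounded solution of $\mathcal Lw=0$. By Shnol's theorem [16], a nonzero bounded solution would put $0$ in the spectrum. Hence $u\in H^2$, and $u$ is a gap soliton.

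Finally, let $m_0=m$ be the only nonzero letter. In an empty cell, (17) and Lemma 2(b) show that $W=\sigma u^2$ shifts the angles in (4) toward $m_*\pi/2$ by $\lesssim a_0^2+J^2\ll\delta$. So (6) holds in every empty cell.

If $uu'\ge0$ at some $x_j$ with $j\ge1$, then (6) keeps this sign at all later barrier tops. That is impossible, because the tail is tangent to the decaying Floquet direction. Thus $uu'<0$ at these points, and (6), read leftward, gives $n$ zeros in each of these cells. The left tail is treated in the same way. The core of $C_0$ is then the whole cell, so $u$ is an FGS of the $m$th family.

Outside $C_0$, (17) gives $|\mathbf u|\lesssim a_0+\xi_L+\xi_R$. With $\rho=|\mathbf u(\pi)|$ we have $a_0\ll\sqrt\delta\lesssim\rho$. Also $\xi_L,\xi_R\ll\rho$: either $\rho\gtrsim1$, or Lemma 3(a) gives $\xi_L,\xi_R\approx\rho e^{-S/h}$. This completes the proof of Theorem 2. ∎

## VI. Upper bound in the focusing case

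We use Arnold's theorem on perpetual adiabatic invariance [12]. Consider an analytic Hamiltonian with one degree of freedom, periodic in the slow time $x=ht$. Suppose that it has action-angle variables near $I=I_1$ for every $x$, and that the $x$-average of its frequency has a nonzero derivative in $I$. Then, for each $\kappa>0$ and small $h$, an orbit with $I=I_1$ at one time has $|I-I_1|<\kappa$ at all times. The threshold for $h$ depends only on $\kappa$, the analyticity bounds and the lower bound on that derivative.

*Proof of Theorem 3(a).* Fix $I_1>\frac83(1-E_0)^{3/2}$. This level lies outside the frozen separatrix for every $x$, and $\partial_I\omega>0$ there by (8). Arnold's theorem therefore applies, uniformly for $E$ near $E_0$.

A gap soliton tends to the origin, so it can never reach the level $I_1$. All gap solitons thus lie inside this level everywhere, and in particular they are bounded uniformly in $h$. Apply Lemma 4(a) to both halves of any cell, use the monotonicity of $\omega$, and let $I_1\downarrow\frac83(1-E_0)^{3/2}$. The resulting bound on the number of zeros is $(\mathcal M(0)+o(1))/h$. ∎

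## VII. Chemical reflection and the cutoff

The mechanism can be described informally. The tail of an FGS drives the resonant mode of the next well with some strength $J'$. The amplitude $a$ of that mode satisfies roughly $\delta a-a^3=J'$, and the small root disappears when $J'$ exceeds about $\delta^{3/2}$. The following lemma is the rigorous form of this obstruction.

**Lemma 5.** *If $\gamma>\frac23S$, every FGS satisfies*
$$|\mathbf u(0)|+|\mathbf u(2\pi)|\lesssim\delta_1^{3/2}e^{S/h}. \tag{22}$$

*Proof.* By symmetry it is enough to treat $x=2\pi$. Translate $C_1$ to $(0,2\pi)$, and let $\rho$ be the value of $|\mathbf u|$ at its center. The solution is bounded uniformly in $h$, by Sec. II or Sec. VI.

By (7), $\beta_R\in(0,\pi/2)$. Choose $\beta_L\in(\pi/2,\pi)$ if $\sigma=-1$, and $\beta_L\in(-\pi/2,0)$ if $\sigma=1$. Then the two angles in (5) satisfy $\Theta_L+\Theta_R=m_*\pi$.

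By Lemma 2(c), each of them is at least $\vartheta(0)+c\rho^2$ if $\sigma=-1$, and at most $\vartheta(\pi/2)-c\rho^2$ if $\sigma=1$. Lemma 2(a) now gives
$$\rho^2\lesssim\delta_1,\qquad |\Theta_L-m_*\pi/2|\lesssim\delta_1.$$

Let $g$ be the linear solution with $g(0)=1$ and $g'(0)=0$. Its angle at $\pi$ is within $\lesssim\delta_1$ of $\Theta_L$. We can therefore write $u=\alpha g+w$ with
$$|\alpha|\lesssim\rho e^{-S/h},\qquad |\mathbf w(\pi)|\lesssim\delta_1\rho,\qquad h^2w''=qw+\sigma u^3.$$

Put $Y(x)=\sup_{x\le t\le\pi}|\mathbf w(t)|e^{(s(t)-S)/h}$. Use Duhamel's formula from $\pi$, Lemma 1, and $|u|^3\le4|\alpha g|^3+4|w|^3$. This gives
$$Y(x)\lesssim\delta_1\rho+\rho^3+Y(x)\sup_{[x,\pi]}w^2.$$
As long as $|w|\ll1$, it follows that $Y\lesssim\delta_1^{3/2}$, and so $|\mathbf w|\lesssim\delta_1^{3/2}e^{S/h}$. This bound is $\ll1$ because $\gamma>\frac23S$. Hence it continues down to $x=0$.

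Finally, $|\alpha|\lesssim\delta_1^{1/2}e^{-S/h}\le\delta_1^{3/2}e^{S/h}$, because $\delta_1\ge e^{-2S/h}$. ∎

*Proof of Theorem 3(b,c).* If $\gamma\le\frac23S$, then $y_\gamma=0$ and (b) follows from (a). Otherwise the right side of (22) is $\lesssim e^{-s(y_\gamma)/h}$. By Lemma 4(b), both halves of $C_0$ have profiles with $y\ge y_\gamma$. Lemma 4(a) then gives $\limsup hm\le\mathcal M(y_\gamma)$.

If $\gamma>\frac43S$, the right side of (22) is $\ll e^{-S/h}$. Lemma 1 and continuation from both ends give $|u|\ll1$ throughout $C_0$. The inward angles at its ends lie in $(0,\pi/2)$. By Lemma 2(a,b), both angles in (5) are $m_*\pi/2+o(1)$. Hence $m=m_*$. ∎

The count (12) follows from Theorems 1(a), 2 and 3(b), together with $hn\to\mathcal M(b)$.

For (13), take $\delta=e^{-\gamma/h}$ with $\gamma>0$. This value lies in the gap, since $\partial_E\vartheta\approx1$ shows that the gap has width $\gtrsim1$. If $\gamma<\frac23[S+s(y)]$, then $y_\gamma<y$, and Theorem 2 produces the family. If $\gamma>\frac23[S+s(y)]$, the family is excluded by Theorem 3(b) when $y<b$, and by Theorem 3(c) when $y=b$. The defocusing statements follow from Theorems 1(a), 2 and 3(c) in the same way.

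## VIII. Conclusion

Single-well states in a deep cosine lattice can be composed freely into Bloch waves, gap waves and aperiodic states, but only over a finite alphabet. In the focusing case its size is set by the area of the separatrix at the barrier top and grows like $\sqrt\nu$. Near the resonant band edge the alphabet shrinks according to the two-thirds law (13). The existence of a cutoff does not require a deep lattice.

Some questions remain open. We have not proved uniqueness within a family, so the composition relation is established through nodal structure, decoupling at the barriers and, in the focusing case, the limiting envelope. It is not a pointwise comparison with one distinguished FGS. We have determined the exponent of the cutoff, but not its prefactor or the local form of the fold. The deep-lattice results do not cover $E_0\ge1$.
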